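# Gelfand–Tsetlin Bases and Generic Gelfand–Tsetlin Modules of $\mathfrak q(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Gelfand–Tsetlin bases, with closed formulas for the generators, of all irreducible polynomial modules of the queer Lie superalgebra $\mathfrak q(n)$, and of all its irreducible finite-dimensional modules with highest weight outside $(\frac12\mathbb Z)^n$. The same formulas define generic Gelfand–Tsetlin modules, for which we prove an irreducibility criterion.

*Key words:* queer Lie superalgebra; Gelfand–Tsetlin basis; Gelfand–Tsetlin modules

*2020 Mathematics Subject Classification:* 17B10

## 1 Introduction

The Lie algebra $\mathfrak{gl}(n)$ has two super analogues, $\mathfrak{gl}(m|n)$ and the queer Lie superalgebra $\mathfrak q(n)$. Gelfand and Tsetlin [5] realized each irreducible finite-dimensional $\mathfrak{gl}(n)$-module on a space of tableaux, with the generators acting by explicit rational formulas. Their formulas also define the infinite-dimensional generic modules of [1], whose irreducible subquotients were determined in [2]. For $\mathfrak{gl}(m|n)$, bases of this kind are known for the covariant modules [12, 21], and there are extensions to infinite-dimensional modules [4] and to super Yangians [3].

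It is natural to ask for such a realization for $\mathfrak q(n)$. The characters of the polynomial and of the typical modules were found by Sergeev [20] and Penkov [17]. They show the main difficulty: restriction from $\mathfrak q(n)$ to $\mathfrak q(n-1)$ has multiplicities that grow exponentially with $n$. The multiplicity spaces are modules over a queer Yangian [14, 15, 18]. Crystal bases [7], lowering operators [9] and the seminormal form of the Sergeev algebra [13] are available, and explicit realizations are known for $n=2$ (see [11]) and for one-row highest weights [16]. To our knowledge, Gelfand–Tsetlin formulas for general $n$ and general polynomial highest weight have not been found.

In this paper we give such formulas (Theorem 6.3). We attach to each entry $l$ below the top row two odd elements with squares $l$ and $-l$. The linear factors in the classical formulas are then replaced by ordered products in a Clifford algebra. Together with their duals, the modules we realize include all irreducible finite-dimensional modules except those whose highest weight lies in $(\frac12\mathbb Z)^n$ and has coordinates of both signs. We do not treat these remaining modules, whose restrictions need not be completely reducible. We also construct generic Gelfand–Tsetlin modules of $\mathfrak q(n)$ and, for a typical top row, determine when they are irreducible (Theorem 7.3).

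Section 3 collects the facts on highest weight modules that we need. The formulas are stated in Section 4, and their commutation relations are computed in Section 5. The main theorem is proved in Section 6. Section 7 is devoted to generic modules.

## 2 Notation and conventions

We work over $\mathbb C$. Modules and submodules are $\mathbb Z_2$-graded, $[\ ,\ ]$ is the supercommutator, and isomorphisms are allowed to be odd.

We realize $\mathfrak q(n)$ as $\mathrm{Mat}_n(\mathbb C)\otimes\mathbb C[\kappa]$, where $\kappa$ is odd and $\kappa^2=1$. Put $h_k=E_{kk}$, $e_k=E_{k,k+1}$, $f_k=E_{k+1,k}$. A bar denotes multiplication by $\kappa$, so that
$$\bar e_k=[\bar h_k,e_k],\qquad \bar f_k=[\bar h_{k+1},f_k].\tag{2.1}$$
The *Gelfand–Tsetlin subalgebra* $\Gamma$ is generated by the centres of $U(\mathfrak q(k))$, $1\le k\le n$.

A *tableau* is an array $T=(l_{ki})$, $1\le i\le k\le n$. Row $n$ is its top row. A position $p=(k,i)$ is *inner* if $k<n$, and $T\pm\varepsilon_p$ is obtained by adding $\pm1$ to $l_p$. The *$k$th zigzag* is the sequence of positions
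$$(k,1),\ (k-1,1),\ (k,2),\ \dots,\ (k-1,k-1),\ (k,k).$$

For $\lambda\in\mathbb C^n$, let $C_\lambda$ be an irreducible module over the algebra with anticommuting odd generators $\eta_{n1},\dots,\eta_{nn}$ satisfying $\eta_{ni}^2=\lambda_i$. If $\lambda_i=0$, then $\eta_{ni}$ acts by zero. We write $L(\lambda)$ for the irreducible $\mathfrak q(n)$-module of highest weight $\lambda$.

## 3 Highest weight modules of $\mathfrak q(n)$

**Definition 3.1.** A weight $\lambda$ is *admissible* if one of the following holds:

1. $\lambda$ is a strict partition with at most $n$ parts, padded with zeros;
2. $\lambda_i-\lambda_{i+1}\in\mathbb Z_{>0}$ for all $i$, $\lambda_n\notin\mathbb Z$, and $2\lambda_n\notin\mathbb Z_{<0}$.

The weights of the first kind are the highest weights of the irreducible polynomial modules.

**Definition 3.2.** Let $\lambda$ be admissible. A *pattern* is a tableau with top row $\lambda$ whose entries decrease by nonnegative integers along each zigzag, and whose nonzero entries in each row are distinct.

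Let $p=(k,i)$ be inner with $l_p\ne0$. We call $p$ *tied* if $l_p$ also occurs at a position $p^+$ of row $k+1$, and *free* otherwise. The number of free positions is denoted by $f(T)$.

Note that $p$ and $p^+$ are adjacent in zigzag $k+1$, and that the pairs $\{p,p^+\}$ in one zigzag are disjoint.

**Theorem 3.3** ([17, 19, 20]).

(i) *If $\lambda$ is admissible, then $\dim L(\lambda)=\dim C_\lambda\cdot\sum_T2^{f(T)}$, where $T$ runs over the patterns.*

(ii) *A central element $z$ acts on $L(\mu)$ by a scalar $\chi_\mu(z)$ which is polynomial in $\mu$. We have $\chi_\mu=\chi_{\mu'}$ if and only if $\mu$ and $\mu'$ agree as multisets after zeros and pairs $\{a,-a\}$ are removed.*

In (i), the cited results give $\operatorname{ch}L(\lambda)=\dim C_\lambda\cdot P_\lambda$, where $P_\lambda$ is the Schur $P$-function. For weights of the second kind, $P_\lambda$ is a power of $x_1\cdots x_n$ times the $P$-function of a strict partition with $n$ parts. The sum over patterns is the tableau formula of [10, Section III.5] at $t=-1$.

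The next lemma is the usual argument with local Lie superalgebras [8]. It allows us to avoid the Serre relations.

**Lemma 3.4.** *Let $M$ be a finite-dimensional superspace with odd operators $\bar h_k$ and even operators $e_k,f_k$. Put $h_k=\bar h_k^2$ and define $\bar e_k,\bar f_k$ by (2.1). Assume the following.*

- (R1) *Distinct $\bar h_k$ anticommute, the $h_k$ are diagonalizable, and $e_k,f_k$ have the same weights as in $\mathfrak q(n)$.*
- (R2) *The operators $e_k,f_k$ commute with $\bar h_k+\bar h_{k+1}$, and with $\bar h_j$ for $j\ne k,k+1$.*
- (R3) *$[e_k,f_j]=0$ for $j\neq k$.*
- (R4) *$[e_k,f_k]=h_k-h_{k+1}$ and $[\bar e_k,f_k]=\bar h_k-\bar h_{k+1}$.*

*If $\lambda$ is the greatest weight of $M$ and $\dim M=\dim L(\lambda)$, then these operators make $M$ a $\mathfrak q(n)$-module isomorphic to $L(\lambda)$.*

*Proof.* Grade $\mathfrak q(n)$ by $\deg E_{ij}=j-i$. Applying the operators $\operatorname{ad}\bar h_j$ to (2.1) and (R2)–(R4), we obtain all brackets of elements of degrees $0,\pm1$ whose value has degree $0$ or $\pm1$. For example, $\operatorname{ad}\bar h_k$ turns (R4) into $[e_k,\bar f_k]=\bar h_k-\bar h_{k+1}$ and $[\bar e_k,\bar f_k]=h_k+h_{k+1}$.

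Thus $M$ is a module over the Lie superalgebra $\tilde{\mathfrak q}$ defined by these brackets alone. The kernel of $\tilde{\mathfrak q}\to\mathfrak q(n)$ vanishes in degrees $0,\pm1$, so its positive and negative parts $\mathfrak r_\pm$ are ideals.

Let $M'$ be an irreducible subquotient of $M$ having the weight $\lambda$. The vectors killed by $\mathfrak r_+$ form a nonzero submodule of $M'$, and $\mathfrak r_-M'$ is a proper submodule. Hence both ideals act by zero and $M'\cong L(\lambda)$. Comparing dimensions gives $M=M'$. ∎

## 4 Gelfand–Tsetlin formulas for $\mathfrak q(n)$

Regard the $l_{ki}$ as variables. Let $\mathcal C$ be the superalgebra over $\mathbb C(l_{ki})$ with odd generators $\eta_{n1},\dots,\eta_{nn}$ and $\theta_p,\partial_p$ for inner $p$. The relations are $\eta_{ni}^2=l_{ni}$ and $[\partial_p,\theta_p]=1$, and all other supercommutators of generators vanish. For inner $p$ put
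$$\eta_p=\partial_p+l_p\theta_p,\qquad \xi_p=\partial_p-l_p\theta_p .$$

We call the elements $\eta_p,\xi_p$ *letters*, and write $s_\zeta=\zeta^2$ for a letter $\zeta$. Distinct letters anticommute, $s_{\eta_p}=l_p$, and $s_{\xi_p}=-l_p$. The letters are distributed among the *words*
$$w_k=(\eta_{k1},\ \xi_{k-1,1},\ \eta_{k2},\ \dots,\ \xi_{k-1,k-1},\ \eta_{kk}),\qquad 1\le k\le n.$$

Let $\mathcal A$ be obtained from $\mathcal C$ by adjoining commuting even invertible shifts $\delta_p$, for $p$ inner. They commute with all $\theta_q,\partial_q,\eta_{ni}$ and satisfy $g(T)\delta_p=\delta_p\,g(T+\varepsilon_p)$ for rational functions $g$. Thus $\delta_p$ takes $T$ to $T+\varepsilon_p$. Factors on its right are evaluated at $T$, and factors on its left at $T+\varepsilon_p$.

For the letter $\varphi=\zeta_a$ of a word $(\zeta_1,\dots,\zeta_N)$, set
$$\Omega^+(\varphi)=(1-\zeta_1\varphi^{-1})\cdots(1-\zeta_{a-1}\varphi^{-1}),\qquad
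\Omega^-(\varphi)=(1-\zeta_N\varphi^{-1})\cdots(1-\zeta_{a+1}\varphi^{-1}).$$
Put $\Omega_p^\pm=\Omega^\pm(\eta_p)\Omega^\pm(\xi_p)$; these two factors commute. A star reverses the order of the factors $1-\zeta\varphi^{-1}$ and replaces each of them by $1+\zeta\varphi^{-1}$.

For $p=(k,i)$, write $l=l_{ki}$ and $m_j=l_{kj}$, and define
$$a_p=-\frac{(l(l+1))^{2i-1}}{\prod_{j<i}(l-m_j)(l+m_j)(l+m_j+1)}\ \prod_{j>i}\frac{l}{l-m_j},$$
$$b_p=\prod_{j<i}\frac1{l-m_j}\ \prod_{j>i}\frac{l^2(l-1)}{(l-m_j)(l+m_j)(l+m_j-1)}.$$

**Definition 4.1.** Put
$$E_p=(\Omega_p^+)^*\,\delta_p\,\Omega_p^+\,a_p,\qquad F_p=(\Omega_p^-)^*\,\delta_p^{-1}\,\Omega_p^-\,b_p.$$
The *Gelfand–Tsetlin formulas for $\mathfrak q(n)$* are
$$e_k=\sum_{i=1}^kE_{(k,i)},\qquad f_k=\sum_{i=1}^kF_{(k,i)},\qquad \bar h_k=\sum_{\zeta\in w_k}\zeta,\qquad h_k=\sum_il_{ki}-\sum_il_{k-1,i},\tag{4.1}$$
together with (2.1). We also write $\bar E_p=[\bar h_k,E_p]$ for $p$ in row $k$.

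**Example 4.2.** For $n=2$ and $l=l_{11}$, expanding the products gives
$$e_1=\delta\big(l(l_{21}-l-1)+l_{21}\theta\partial-\eta_{21}\partial\big),\qquad
f_1=\delta^{-1}\Big(1-\frac{l_{22}(l-\theta\partial)+\eta_{22}\partial}{l(l-1)}\Big).$$

**Remark 4.3.** We may delete some positions from the right ends of the rows, together with their letters and their factors in $a_p,b_p$. All statements of Section 5 hold for such *truncated* arrays, with the same proofs.

## 5 Commutation relations

### 5.1 Operators at distinct positions

For letters $\zeta,\varphi$ of one word put $\rho(\zeta,\varphi)=\zeta^{-1}-\varphi^{-1}$. This element anticommutes with every $\bar h_k$, and its square is $s_\zeta^{-1}+s_\varphi^{-1}$. To a sequence of exchanges of adjacent letters we attach the product of the corresponding elements $\rho$, with later exchanges on the left.

**Lemma 5.1.** *If no pair of letters is exchanged twice, this product depends, up to sign, only on the final order of the letters. In general it has additional factors $\rho(\zeta,\varphi)^2$, for pairs exchanged more than once.*

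*Proof.* The elements attached to disjoint pairs anticommute. The three elements $\rho_{12},\rho_{13},\rho_{23}$ attached to three letters lie in a plane. A product of three vectors of a plane in a Clifford algebra is again a vector, so it equals the reversed product. Thus the braid relations hold up to sign.

Any word in the simple transpositions can be reduced by braid moves and cancellations, and any two reduced words for a permutation are related by braid moves. The lemma follows. ∎

Let $R_p$ be the product attached to moving $\eta_p$ and $\xi_p$ to the left ends of their words. Define $R'_p$ in the same way with the right ends.

Since $1-\zeta\varphi^{-1}=\zeta\rho(\zeta,\varphi)$, the element $\Omega^+_p$ is $\pm R_p$ multiplied on the left by letters that commute with $\delta_p$. Also $(1+\zeta\varphi^{-1})(1-\zeta\varphi^{-1})=1+s_\zeta/s_\varphi$ and $[\eta_p,\delta_p]=\theta_p\delta_p$. Therefore
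$$E_p=R_p^{-1}\delta_pR_p\,\tilde a_p,\qquad \bar E_p=\pm R_p^{-1}\theta_p\delta_pR_p\,\tilde a_p,\qquad F_p=R_p'^{-1}\delta_p^{-1}R'_p\,\tilde b_p.\tag{5.1}$$
Here $\tilde a_p$ is $a_p$ times the product of the scalars $1+s_\zeta/s_\varphi$ over the factors of $\Omega_p^+$, evaluated at $T+\varepsilon_p$. The function $\tilde b_p$ is defined likewise from $b_p$, $\Omega_p^-$ and $T-\varepsilon_p$.

**Proposition 5.2.** *If $p\neq q$, then $E_p$ and $\bar E_p$ commute with $F_q$.*

*Proof.* In each word, move the letter of $p$, if there is one, to the left end, and the letter of $q$, if there is one, to the right end. Let $R$ be the attached product.

By Lemma 5.1, $R=\pm SR_p=\pm S'R'_q$, where $S$ does not involve $p$ and $S'$ does not involve $q$. So in (5.1) we may use the same $R$ for $E_p$, $\bar E_p$ and $F_q$. It remains to prove
$$\tilde a_p(T-\varepsilon_q)\,\tilde b_q(T)=\tilde b_q(T+\varepsilon_p)\,\tilde a_p(T).$$

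Only factors depending on both $l_p$ and $l_q$ matter. Put $d=l_p-l_q$ and $\sigma=l_p+l_q$. Both shifts increase $d$ by $1$, so a function of $d$ occurring in both $\tilde a_p$ and $\tilde b_q$ contributes equally to the two sides. There are two cases.

(i) The positions lie in adjacent rows. If $q$ precedes $p$ in their common zigzag, then both functions contain the factor $\pm(d+1)$. Otherwise neither contains a relevant factor.

(ii) The positions lie in the same row. Both functions contain $\pm1/d$. If $q$ precedes $p$, then in addition $\tilde a_p$ contains $(\sigma+1)/\sigma$ and $\tilde b_q$ contains $(\sigma-1)/\sigma$. These contribute $1$ to each side. ∎

### 5.2 Operators at the same position

As in [6], we will express the remaining commutators as sums of residues.

Let $\mathcal B$ be generated by an odd element $c$ and an even invertible element $x$, with $c^2=1$ and $cx=-xc$. Its subalgebra $\mathcal B_+$ generated by $c$ and $x$ is the affine Sergeev algebra of rank one [13]. The element $u=x^2$ is central, and $1,c,x,cx$ is a basis of $\mathcal B$ over $\mathbb C[u^{\pm1}]$.

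Let $\operatorname{Tr}$ denote the coefficient of $x$ in this basis. It is a supertrace on $\mathcal B$, and we extend it $\mathcal C$-linearly to the graded tensor product $\mathcal C\otimes\mathcal B$. For a letter $\zeta$ put
$$X^\pm_\zeta=1\pm(s_\zeta-\zeta c)x^{-1}.$$
Up to conventions, these are the evaluation Lax operators of the Yangian of $\mathfrak q(1)$ [14].

**Lemma 5.3.** (i) *$X_\zeta^\pm$ commutes with $\zeta+c$.*

(ii) *Specialize the entries so that $s_\zeta=s=-s_{\zeta'}$, and put $g=\zeta+\zeta'$. Then $X^\pm_\zeta X^\pm_{\zeta'}\equiv1-s(s+1)/u$ modulo the left ideal generated by $g$.*

*Proof.* Both $(\zeta+c)(s_\zeta-\zeta c)x^{-1}$ and $(s_\zeta-\zeta c)x^{-1}(\zeta+c)$ equal $(s_\zeta+1)\zeta x^{-1}$. This proves (i). For (ii) we compute
$$X^\pm_\zeta X^\pm_{\zeta'}=1\mp gcx^{-1}+(-s^2-s+sgc+\zeta g)/u. \qquad ∎$$

Fix $p=(k,i)$. Write $l,\theta,\partial$ for $l_p,\theta_p,\partial_p$, and put $\nu=\theta\partial$. Define linear maps $j_m^\pm$ on $\mathcal B$ by substituting $u=m(m+1)$ and then using the following table.

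| | $1$ | $c$ | $x$ | $cx$ |
|---|---|---|---|---|
| $j_m^+$ | $1$ | $\theta$ | $m+\nu$ | $\partial$ |
| $j_m^-$ | $1$ | $\theta$ | $m+1-\nu$ | $-\partial$ |

We extend these maps linearly over the letters other than $\eta_p,\xi_p$.

Let $A$ be the product of the $X^-_\zeta$ over $w_{k+1}$, in the order of the word. Let $B$ be the product of the $X^+_\zeta$ over $w_k$, in the reverse order. Write
$$A=A_1X^-_{\xi_p}A_2,\qquad B=B_2X^+_{\eta_p}B_1.$$

**Lemma 5.4.** *We have*
$$E_p=\delta_p\,j^+_l(B_1A_1)\,a_p,\qquad \bar E_p=\delta_p\,j_l^+(B_1cA_1)\,a_p,\qquad F_p=\delta_p^{-1}j^-_{l-1}(A_2B_2)\,b_p.$$
*Moreover, $E_p$ and $F_p$ satisfy* (R2).

*Proof.* Let $\eta,\xi$ be $\partial\pm m\theta$, and let $\eta',\xi'$ be $\partial\pm(m+1)\theta$. Let $Y$ be homogeneous, and put $\epsilon=(-1)^{|Y|}$. Checking the four basis elements, we find for $j=j_m^+$
$$\begin{aligned}
\eta'j(Y)-\epsilon j(Y)\eta&=j(cY),&\epsilon\,\eta'j(Y)\eta&=j(xY),\\
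\xi'j(Y)-\epsilon j(Y)\xi&=-\epsilon j(Yc),&\epsilon\,\xi'j(Y)\xi&=-j(Yx),
\end{aligned}$$
and for $j=j^-_m$
$$\begin{aligned}
\xi j(Y)-\epsilon j(Y)\xi'&=j(cY),&\epsilon\,\xi j(Y)\xi'&=-j(xY),\\
\eta j(Y)-\epsilon j(Y)\eta'&=-\epsilon j(Yc),&\epsilon\,\eta j(Y)\eta'&=j(Yx).
\end{aligned}$$

Let $\varphi_0$ and $\varphi_1$ be the values of a letter of $p$ before and after the shift. If $Z=j(Y)$ is even and does not involve $\zeta$, then
$$(1+\zeta\varphi_1^{-1})Z(1-\zeta\varphi_0^{-1})=Z+s_\zeta Z_1-\zeta(\varphi_1Z_1-Z_1\varphi_0),\qquad Z_1=\varphi_1^{-1}Z\varphi_0^{-1}.$$
For $j^+$, this operation replaces $Y$ by $X^+_\zeta Y$ when $\varphi=\eta_p$, and by $YX^-_\zeta$ when $\varphi=\xi_p$. For $j^-$, it replaces $Y$ by $YX^+_\zeta$ and $X^-_\zeta Y$, respectively. Starting from $Y=1$, we obtain the formulas for $E_p$ and $F_p$.

Now use the left column of identities together with Lemma 5.3(i). The operators $\operatorname{ad}\bar h_k$ and $\operatorname{ad}\bar h_{k+1}$ replace $B_1A_1$ by $B_1cA_1$ and $-B_1cA_1$. They replace $A_2B_2$ by $-A_2cB_2$ and $A_2cB_2$. The letters of all other words commute with $E_p$ and $F_p$. ∎

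For $y\in\{1,c\}$ define
$$\Phi_y(u)=\frac{\operatorname{Tr}(ByA)}{\prod_jD_j(u)},\qquad D_j(u)=\Big(1-\frac{m_j(m_j+1)}u\Big)\Big(1-\frac{m_j(m_j-1)}u\Big).$$
These functions depend on $k$ but not on $i$. Expansion at infinity gives
$$\Phi_1=\frac{h_k-h_{k+1}}u+O(u^{-2}),\qquad \Phi_c=\frac{\bar h_k-\bar h_{k+1}}u+O(u^{-2}).\tag{5.2}$$
Write $E_p^1=E_p$, $E_p^c=\bar E_p$ and $u_\pm=l(l\pm1)$.

**Proposition 5.5.** *The residues of $\Phi_y$ at $u_+$ and $u_-$ are $-F_pE_p^y$ and $E^y_pF_p$, respectively. Each equality remains valid at any numerical tableau for which the point in question is nonzero and is a simple zero of $\prod_jD_j$.*

*Proof.* Put $\Psi(Y)=uX^-_{\xi_p}YX^+_{\eta_p}$. Each letter occurs in only one factor of $ByA$, so the supertrace property gives
$$\operatorname{Tr}(ByA)=u^{-1}\operatorname{Tr}\big(B_1yA_1\,\Psi(A_2B_2)\big).$$
Using $\xi_p\eta_p=l(1-2\nu)$, we compute
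$$\begin{aligned}
\Psi(1)&=u+l^2-l+2l\nu+2lx+2l\partial c-2l\theta cx,\\
\Psi(c)&=(u-l^2-l+2l\nu)c+2l\theta(l+x),\\
\Psi(x)&=2lu+(u+l^2+l-2l\nu)x+2u\partial c-2l^2\theta cx,\\
\Psi(cx)&=(u-l^2+l-2l\nu)cx-2\partial(u+lx).
\end{aligned}$$
Let $K_m=m+\nu+x+\partial c-\theta cx$. Then $\operatorname{Tr}(YK_m)=j_m^+(Y)$ at $u=m(m+1)$. The four formulas show that
$$\Psi(Y)\big|_{u=u_+}=2l\,j_l^-(Y)K_l,\qquad \Psi(Y)\big|_{u=u_-}=2l\,K_{l-1}\,j^-_{l-1}(Y).$$
Since $u_+-u_-=2l$, the two residues are
$$\frac{u_+\,j_l^-(A_2B_2)\,j_l^+(B_1yA_1)}{\prod_{j\ne i}D_j(u_+)}\qquad\text{and}\qquad-\frac{u_-\,j_{l-1}^+(B_1yA_1)\,j^-_{l-1}(A_2B_2)}{\prod_{j\ne i}D_j(u_-)}.$$
Finally, $u_+^2D_j(u_+)=(l-m_j)(l+1-m_j)(l+m_j)(l+m_j+1)$, and hence
$$b_p(T+\varepsilon_p)\,a_p(T)=-u_+\Big/\prod_{j\ne i}D_j(u_+).\tag{5.3}$$
It remains to apply Lemma 5.4. ∎

## 6 Finite-dimensional modules of $\mathfrak q(n)$

In this section $\lambda$ is admissible and $T$ is a pattern with top row $\lambda$.

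### 6.1 The basis

Let $W=\Lambda[\theta_p]\otimes C_\lambda$, where the exterior algebra has one generator for each inner position and $\partial_p=\partial/\partial\theta_p$. The letters, evaluated at $T$, act on
$$W_T=W\Big/\sum_{p\text{ inner},\ l_p=0}\partial_pW,$$
and the letters of zero entries act by zero.

For a tied position $p$ put $g_p=\eta_{p^+}+\xi_p$. These elements anticommute with each other and with all $\bar h_k$. We have $g_p^2=0$ and $[g_p,\eta_{p^+}]=2l_p\neq0$, so the kernel of $g_p$ equals its image. Define
$$G_T=\bigcap_{p\text{ tied}}\ker g_p\subset W_T,\qquad M(\lambda)=\bigoplus_TG_T.$$

**Lemma 6.1.** *Let $S$ run over the sets of free positions of $T$, and let $v$ run over a homogeneous basis of $C_\lambda$. Then the vectors*
$$[T,S,v]=\prod_{p\text{ tied}}(1-\theta_p\eta_{p^+})\prod_{p\in S}\theta_p\prod_{p\text{ inner},\ l_p=0}\theta_p\cdot v$$
*form a basis of $G_T$. Here the products are ordered lexicographically, with lower rows on the left.*

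*Proof.* Let $p$ be the first tied position. Write $w=w_0+\theta_pw_1$, with $w_0,w_1$ free of $\theta_p$. The equation $g_pw=0$ is equivalent to $w=(1-\theta_p\eta_{p^+})w_0$. The other $g_q$ do not involve $\theta_p$ or $\partial_p$, and they commute with $\theta_p\eta_{p^+}$. So they kill $w$ if and only if they kill $w_0$. Now continue by induction. ∎

The coordinates of a vector of $G_T$ in this basis are read off by discarding all monomials that contain a tied variable.

### 6.2 The action

If $T\pm\varepsilon_p$ is not a pattern, we set the corresponding operator $E_p$ or $F_p$ equal to zero on $G_T$. Otherwise, we delete all zero entries other than $l_p$, as in Remark 4.3, and evaluate Definition 4.1. The coefficients are visibly regular, except for the following two moves.

*Raising $l_p$ from $0$ to $1$.* The product $B_1A_1$ has $4i-3$ factors, so
$$u^{2i-1}B_1yA_1\in\mathcal C\otimes x\mathcal B_+.\tag{6.1}$$
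By Lemma 5.4, the factor $(l(l+1))^{2i-1}$ of $a_p$ makes $E^y_p$ regular at $l=0$. Its value there kills $\partial_pW$, because $j_0^+(x)=\theta\partial$ and $j_0^+(cx)=\partial$. It is therefore defined on $W_T$.

*Lowering $l_p$ from $1$ to $0$.* No letters remain to the right of $\eta_p$ or $\xi_p$. Thus $F_p$ is $\delta_p^{-1}b_p$ followed by the projection onto $W_{T-\varepsilon_p}$.

**Lemma 6.2.** *We have $E_pG_T\subset G_{T+\varepsilon_p}$ and $F_pG_T\subset G_{T-\varepsilon_p}$.*

*Proof.* Let $g=\zeta+\varphi$ be the element of a tie in the new pattern.

Suppose that neither letter belongs to $p$. Then the same tie occurs in $T$. In Lemma 5.4 the two letters are either absent or give consecutive factors. By Lemma 5.3(ii), the operator preserves $\ker g$.

Suppose that $\varphi$ belongs to $p$. Then $\zeta$ is its left neighbour in the case of $E_p$, and its right neighbour in the case of $F_p$. The operator has the left factor $1+\zeta\varphi^{-1}=g\varphi^{-1}$, so its image lies in $\ker g$.

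For $E_p$, these two conclusions are the identities $gE_pg=0$ and $gE_p=0$ on the hyperplane defined by the tie. By continuity they also hold at $l_p=0$. ∎

We can now prove the main result.

**Theorem 6.3.** *Let $\lambda$ be admissible. The formulas (4.1) make $M(\lambda)$ a $\mathfrak q(n)$-module isomorphic to $L(\lambda)$.*

*The vectors $[T,S,v]$ form a Gelfand–Tsetlin basis: for each $k$, the span of those with given rows $k,\dots,n$ is a direct sum of irreducible $\mathfrak q(k)$-modules whose highest weight is row $k$. In particular, they are eigenvectors of $\Gamma$.*

*Proof.* The greatest weight of $M(\lambda)$ is $\lambda$. By Lemma 6.1 and Theorem 3.3, $\dim M(\lambda)=\dim L(\lambda)$. Condition (R1) is clear, and (R2) follows from Lemma 5.4. We verify the other conditions of Lemma 3.4.

*Step 1. Distinct positions.* We claim that $[E_p^y,F_q]=0$ on $G_T$ for $p\neq q$. Both products vanish unless $T+\varepsilon_p-\varepsilon_q$ is a pattern. In that case $T+\varepsilon_p$ and $T-\varepsilon_q$ are also patterns. Indeed, a condition of Definition 3.2 violated by raising one entry cannot be restored by lowering another, and conversely.

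Delete the entries that vanish in all four patterns, and apply Proposition 5.2 to the truncated array. All four operators are regular at the relevant patterns. Here we use that, if $l_q=1$, then $p$ cannot follow $q$ in a zigzag.

A zero entry at $p$ or $q$ may have been retained in the operator that does not move it. Its letters then act by zero on the quotient, and its factor in $a_p$ or $b_q$, if any, equals $1$. So the specialized identity is the required one.

This proves (R3). By (5.2), condition (R4) will follow if we show that, on $G_T$,
$$\sum_{u_0\in\mathbb C}\operatorname{Res}_{u_0}\Phi_y=\sum_{i}\big(E^y_{(k,i)}F_{(k,i)}-F_{(k,i)}E^y_{(k,i)}\big).\tag{6.2}$$
Here $\Phi_y$ is formed from the nonzero entries of $T$.

By Lemma 5.3(ii), on $G_T$ the two factors of any tie in $A$ or $B$ can be replaced by a scalar. Suppose an entry $l$ of row $k$ equals its left neighbour in zigzag $k$ or $k+1$. Then this scalar is $1-l(l+1)/u$. If $l$ equals its right neighbour, the scalar is $1-l(l-1)/u$.

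*Step 2. Nonzero poles.* The possible nonzero poles are the numbers $l(l\pm1)$, with $l$ a nonzero entry of row $k$. By admissibility, two of them coincide only if the row contains both $l$ and $l+1$.

Suppose that it does. Then we can neither raise $l$ nor lower $l+1$. In each of the two zigzags, the entry between them equals one of them. This gives two factors $1-l(l+1)/u$, which cancel the double pole.

Every other point is a simple zero of $\prod_j D_j$. If the corresponding move gives a pattern, Proposition 5.5 identifies the residue with the corresponding term of (6.2). If it does not, then $l$ equals a neighbour on the appropriate side, and the scalar above cancels the pole.

*Step 3. The pole at zero.* Let rows $k+1$, $k$, $k-1$ have $r+\alpha$, $r$, $r-\beta$ nonzero entries, so that $\alpha,\beta\in\{0,1\}$. The product $BA$ has $4r+\alpha-\beta$ factors $X^\pm_\zeta$, each lying in $\mathcal C\otimes x^{-1}\mathcal B_+$.

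Suppose first that $1$ is not an entry of row $k$. Then $\prod_jD_j^{-1}$ has order $2r$ at $u=0$. Up to a regular factor, $\Phi_y$ is the trace of an element of $\mathcal C\otimes x^{\beta-\alpha}\mathcal B_+$. A pole can occur only if $(\alpha,\beta)=(1,0)$. This is exactly the case in which the zero entry at $p=(k,r+1)$ can be raised.

In that case, (6.1) shows that at $u=0$ we have $u^{2r+1}ByA=y_1x+y_2cx$ for some $y_1,y_2$ in the Clifford algebra. The residue is $y_1/\Delta$, where
$$\Delta=\prod_{j\le r}\big(u^2D_j\big)\big|_{u=0}.$$
The operator $j_0^+(y_1x+y_2cx)$ takes $\theta_pw$ to $y_1\theta_pw+y_2w$, for $w$ free of $\theta_p$. The projection in $F_p$ kills the second term. By (5.3), the residue equals $-F_pE_p^y$.

Suppose now that $l_p=1$, where $p=(k,r)$. Then $\prod_jD_j^{-1}$ has order $2r-1$. The entry $l_p$ equals its right neighbour in zigzag $k+1$ if $\alpha=1$, and in zigzag $k$ if $\beta=0$. Each such tie replaces two factors by the scalar $1$. Up to a regular factor, $\Phi_y$ on $G_T$ is therefore the trace of an element of $\mathcal C\otimes x^{\alpha-\beta}\mathcal B_+$. A pole can occur only if $(\alpha,\beta)=(0,1)$. This is exactly the case in which $l_p$ can be lowered.

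In that case $A_2B_2=1$, and
$$\Phi_y=\frac{\operatorname{Tr}\big(u^{2r-1}B_1yA_1\,\Psi(1)\big)}{u(u-2)\prod_{j<r}u^2D_j}.$$
Since $\Psi(1)=2K_0$ at $u=0$, formulas (6.1) and (5.3) show that the residue is $E^y_pF_p$.

This proves (6.2), and Lemma 3.4 gives $M(\lambda)\cong L(\lambda)$.

*Step 4. Restriction.* Fix rows $k,\dots,n$, and let $\mu$ be row $k$. Take the tensor factor of $W_T$ belonging to these rows, and impose the ties of $w_{k+1},\dots,w_n$. The resulting space is a module over the letters $\eta_{ki}$, in which those with $\mu_i=0$ act by zero. It is therefore a direct sum of copies of $C_\mu$.

The formulas for $\mathfrak q(k)$ and the remaining ties involve only $w_1,\dots,w_k$. So the span in question is a direct sum of copies of $M(\mu)\cong L(\mu)$. ∎

**Example 6.4.** Let $\lambda=(2,0)$ and $\eta=\eta_{21}$. For $l_{11}=0,1,2$, the space $G_T$ consists of the vectors $\theta v$, of the vectors $v+\theta v'$, and of the vectors $(1-\theta\eta)v$, respectively, where $v,v'\in C_\lambda$. The dimensions are $2,4,2$. Both raising maps are $2\theta\partial-\eta\partial$. The lowering maps are the inclusion and the projection.

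## 7 Generic Gelfand–Tsetlin modules of $\mathfrak q(n)$

**Theorem 7.1.** *The formulas (4.1) define a homomorphism $U(\mathfrak q(n))\to\mathcal A$. It sends a central element $z$ of $U(\mathfrak q(k))$ to $\chi_{(l_{k1},\dots,l_{kk})}(z)$.*

*Proof.* Consider the positive integral patterns, with varying top row, whose entries and consecutive differences along zigzags all exceed a given bound. They are Zariski dense in the space of tableaux. At such a pattern $G_T=W$, which is a faithful module over the specialized Clifford algebra.

Each required identity involves a bounded number of shifts. By Theorem 6.3 it holds at all these patterns once the bound is large. Hence it holds in $\mathcal A$. ∎

**Definition 7.2.** A tableau $T$ is *generic* if $l_{ki}\notin\mathbb Z$ and $l_{ki}\pm l_{kj}\notin\mathbb Z$ for all $k<n$ and $i\ne j$. For a generic $T$ with top row $\lambda$, put
$$V(T)=\bigoplus_{T'}W_{T'},\qquad W_{T'}=\Lambda[\theta_p]\otimes C_\lambda,$$
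where $T'$ runs over the tableaux obtained from $T$ by integer shifts of the inner entries.

All coefficients in (4.1) are regular at these tableaux, so $V(T)$ is a $\mathfrak q(n)$-module. By Theorems 3.3(ii) and 7.1, the spaces $W_{T'}$ are eigenspaces of $\Gamma$ with distinct characters.

Every submodule is thus the sum of its intersections with the $W_{T'}$, and it is stable under each $E_p$ and $F_p$ separately. This is the separation argument used for $\mathfrak{gl}(n)$ in [1, 2]. The next theorem is the analogue of the criterion in [2, Section 7].

**Theorem 7.3.** *Let $T$ be generic, and assume that its top row satisfies $\lambda_i+\lambda_j\neq0$ for all $i\le j$. Then $V(T)$ is irreducible if and only if $l_{k+1,j}-l_{ki}\notin\mathbb Z$ for all $k,i,j$.*

*Proof.* Assume first that none of these differences is an integer. Then at every $T'$ we have $s_\zeta+s_\varphi\ne0$ for any two letters of one word. So all $E_p$ and $F_p$ are bijections between eigenspaces.

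Let $N$ be a nonzero submodule. Its components $N_{T'}$ all have the same dimension. Hence $N_T$ is stable under $\bar h_k$, $E_p^{-1}\bar h_kE_p$ and $F_p^{-1}\bar h_kF_p$. By (5.1), it is stable under
$$R_p^{-1}\theta_pR_p\qquad\text{and}\qquad R_p'^{-1}\theta_pR'_p.\tag{7.1}$$

For $w_k=(\zeta_1,\dots,\zeta_{2k-1})$, write $s_a=\zeta_a^2$ and put
$$P_k(t)=\sum_a\zeta_a\prod_{b<a}(t-s_b)\prod_{b>a}(t+s_b).$$
The polynomials multiplying the $\zeta_a$ are linearly independent: evaluate at $s_1$, divide by $t-s_1$, and repeat. So the coefficients of $P_k$ span the same space as the letters of $w_k$. The leading coefficient is $\bar h_k$.

Conjugation by $\rho(\zeta_b,\zeta_a)$ is minus a reflection. That reflection fixes the letters other than $\zeta_a,\zeta_b$, and it sends
$$\zeta_a^{-1}\longmapsto\frac{(s_a-s_b)\zeta_a^{-1}+2\zeta_b}{s_a+s_b}.$$
Applying these reflections for $b=1,\dots,a-1$ takes $\zeta_a^{-1}$ to $2P_k(s_a)/\prod_b(s_a+s_b)$. Starting from the right end gives the same expression with $P_k(-s_a)$ in the numerator.

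Let $p$ lie in row $k$. Since $2\theta_p=\eta_p^{-1}+\xi_p^{-1}$, the elements (7.1) are nonzero multiples of $P_{k+1}(-l_p)$ and $P_{k+1}(l_p)$, modulo the span of $w_k$. The $2k$ points $\pm l_{ki}$ are distinct. The values at these points, together with the leading coefficient, determine $P_{k+1}$.

By induction on $k$, starting from $\bar h_1=\eta_{11}$, the space $N_T$ is stable under all letters. The letters act irreducibly on $W_T$. Therefore $N=V(T)$.

Conversely, suppose that two entries in adjacent rows differ by an integer. Let $\zeta$ and $\varphi$ be their letters in the common word, with $\zeta$ on the left. Let $\omega(T')$ be the entry of $\zeta$ minus the entry of $\varphi$.

We claim that every product of operators $E_p,F_p,\bar h_k$ leading from $\omega>0$ to $\omega<0$ vanishes. The components with $\omega>0$ then generate a nonzero proper submodule. For a fixed product the claim is an identity of rational functions on a hyperplane. So we may assume that $T$ is a very general point of that hyperplane.

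Conjugate by the product attached to moving $\varphi$ leftwards until it is next to $\zeta$. The $\bar h_k$ change at most by a sign. By Lemma 5.1 and (5.1), $E_p$ and $F_p$ become scalar multiples of the expressions of Definition 4.1 for the new order. The scalars are finite and nonzero, because $\zeta$ and $\varphi$ have not been exchanged.

Put $g=\zeta+\varphi$ and consider the subspace
$$\bigoplus_{\omega(T')>0}W_{T'}\ \oplus\bigoplus_{\omega(T')=0}\ker g.$$
It is stable under the $\bar h_k$. The argument of Lemma 6.2 applies to the new order. It shows that moves within $\omega=0$ preserve $\ker g$, and that moves from $\omega=1$ to $\omega=0$ land in $\ker g$. A move from $\omega=0$ to $\omega=-1$ has the right factor $1-\zeta\varphi^{-1}=\varphi^{-1}g$ or $1-\varphi\zeta^{-1}=\zeta^{-1}g$, so it kills $\ker g$. Thus the subspace is invariant, which proves the claim. ∎
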